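\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\arc}{\mathfrak{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\begin{center}
{\Large\textbf{The Mahler measure of colored Jones polynomials\\ via continued fractions}}

\vspace{6mm}

{\footnotesize \textbf{Keywords:} figure-eight knot, cone manifold, volume conjecture,\\ Sudler product, partial quotient, zeros of polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

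\begin{abstract}
We determine the growth of the logarithmic Mahler measure of the $N$th colored Jones polynomial of the figure-eight knot, a problem raised by H.\ Murakami in 2002. Instead of the predicted order $\log N$, it is asymptotic to a constant times $(\log N)^2$, and the constant is an integral of volumes of hyperbolic cone manifolds. For an arbitrary knot with $c$ crossings we prove the upper bound $O(c(\log N)^2)$, which is sharp in both parameters. As a corollary, we estimate how closely the zeros of colored Jones polynomials cluster around the unit circle.
\end{abstract}

\section{Introduction}

The aim of this paper is to find the average size of colored Jones polynomials on the unit circle. Let $J_{K,N}(t)\in\Z[t^{\pm1}]$ be the colored Jones polynomial of a knot $K$ associated with the $N$-dimensional representation of $\mathfrak{sl}_2$, normalized to be $1$ for the unknot. The volume conjecture \cite{KA,MM} predicts that its value at the single point $t=e^{2\pi i/N}$ grows exponentially, at a rate given by the hyperbolic volume of the knot complement. We ask what geometric information survives averaging over the whole circle.

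We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. The logarithmic Mahler measure of a nonzero Laurent polynomial $P$ is
\[ \mm(P)=\int_0^1\log|P(e(\alpha))|\dd\alpha . \]

For the Alexander polynomial, the Mahler measure is the growth rate of torsion homology in cyclic branched covers \cite{SW}. For colored Jones polynomials of a fixed color, its behavior under twisting was studied by Champanerkar and Kofman \cite{CK}. The problem of fixing the knot and letting $N\to\infty$ was raised by H.\ Murakami \cite{M1}. For the figure-eight knot $4_1$, a computation which he explicitly marked as nonrigorous led him to the prediction
\begin{equation}\label{prediction}
2\pi\lim_{N\to\infty}\frac{\mm(J_{4_1,N})}{\log N}\overset{?}{=}1.45019\ldots
\end{equation}
Garoufalidis and L\^e \cite{GL} proved that the sum of the absolute values of the coefficients of $J_{K,N}$ is at most exponential in $N$, whence $\mm(J_{K,N})=O_K(N)$. We are not aware of a better general bound, nor of a hyperbolic knot for which the order of growth was known.

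For $0\le s<2\pi/3$, the $3$-sphere carries a hyperbolic cone structure with cone angle $s$ along the figure-eight knot. Its volume is \cite{MR}
\begin{equation}\label{volume}
\Vol(s)=\int_s^{2\pi/3}\arccosh(1+\cos x-\cos2x)\dd x ,
\end{equation}
and $\Vol(0)=2.02988\ldots$ is the volume of the knot complement. Our main result solves Murakami's problem, and shows in particular that \eqref{prediction} is false.

\begin{thm}\label{main}
As $N\to\infty$,
\[ \mm(J_{4_1,N})=(\mathfrak{c}+o(1))(\log N)^2,\qquad\textrm{where}\quad \mathfrak{c}=\frac{3}{\pi^4}\int_0^{2\pi/3}\Vol(s)\dd s\approx0.074 . \]
\end{thm}

\noindent No knot has a larger order of growth.

\begin{thm}\label{general}
For any knot $K$ with crossing number $c(K)$ and any $N\ge2$,
\[ 0\le\mm(J_{K,N})\le\int_0^1\log^+|J_{K,N}(e(\alpha))|\dd\alpha\ll c(K)(\log N)^2 \]
with an absolute implied constant.
\end{thm}

\noindent Since $J_{K,N}$ is multiplicative under connected sums, Theorem \ref{main} shows that connected sums of figure-eight knots attain this bound for all large $N$, up to the value of the constant.

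\begin{cor}\label{zeros}
Let $N\ge2$, and let $\zeta_1,\ldots,\zeta_d$ be the nonzero roots of $J_{K,N}$, with multiplicity. Then
\[ \sum_{j=1}^d\big|\log|\zeta_j|\big|\ll c(K)(\log N)^2, \]
and any sector of angle $2\pi\beta$ at the origin contains $\beta d+O(\sqrt{c(K)d}\,\log N)$ roots. For $K=4_1$ we have $d=2N(N-1)$, and the sum above is $(2\mathfrak{c}+o(1))(\log N)^2$.
\end{cor}

The heuristic behind \eqref{prediction} extrapolates from the behavior near $t=1$. The extra logarithm appears because every root of unity makes its own contribution. More precisely, the Mahler measure comes from the rare $\alpha$ whose continued fraction has one very large partial quotient. We follow the approach to Kashaev invariants and Sudler products developed by Bettin and Drappeau \cite{BD} and by Aistleitner and Borda \cite{AB1,AB2}, in which each large partial quotient contributes a separate exponential factor. For the figure-eight knot, the sums treated in those papers have positive terms. Ours exhibit exponentially large cancellation, and most of our work goes into showing that they cancel by exactly the expected amount.

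Section \ref{cfsection} contains a more precise form of Theorem \ref{main} in terms of continued fractions. Theorem \ref{general} and Corollary \ref{zeros} are proved in Section \ref{productsection}, and the results on the figure-eight knot in Sections \ref{localsection} and \ref{finalsection}.

\section{Connections to continued fractions}\label{cfsection}

Let $(t)_n=\prod_{j=1}^n(1-t^j)$. The formula of Habiro and L\^e (see \cite[Eq.\ (4.1)]{M1}) reads
\[ J_{4_1,N}(t)=\sum_{n\ge0}\prod_{j=1}^n(t^N+t^{-N}-t^j-t^{-j}), \]
the terms $n\ge N$ being zero. With $t=e(\alpha)$, we will use it in the form
\begin{equation}\label{Fdef}
F(\alpha):=t^{N(N-1)}(1-t^N)J_{4_1,N}(t)=\sum_{n=0}^{N-1}C_n,\qquad C_n=t^{N(N-1-n)}\frac{(t)_{N+n}}{(t)_{N-1-n}} .
\end{equation}
This is a polynomial in $t$ with constant term $1$ and with the same Mahler measure as $J_{4_1,N}$. Setting $C_n=0$ for $n\ge N$, we have for all $n\ge1$
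\begin{equation}\label{Crec}
C_n=\phi(n\alpha)C_{n-1},\qquad \phi(w)=2\cos2\pi N\alpha-2\cos2\pi w .
\end{equation}

Define the even, $1$-periodic function
\[ v(\theta)=\left\{\begin{array}{ll}\Vol(2\pi\|\theta\|)/(2\pi)&\textrm{if }\|\theta\|<1/3,\\0&\textrm{otherwise.}\end{array}\right. \]
By \eqref{volume}, its derivative is H\"older continuous, and $\mathfrak{c}=\frac{6}{\pi^2}\int_0^1v$. Let $\alpha=[0;a_1,a_2,\ldots]$ have convergents $p_k/q_k$.

\begin{thm}\label{cftheorem}
As $N\to\infty$,
\[ \int_0^1\bigg|\log|J_{4_1,N}(e(\alpha))|-\sum_{k\ge0:\ q_{k+1}\le N}a_{k+1}v(Nq_k\alpha)\bigg|\dd\alpha=o((\log N)^2). \]
\end{thm}

\noindent For the Kashaev invariant at a rational point, a large partial quotient $a_{k+1}$ contributes about $a_{k+1}\Vol(0)/(2\pi)$ to the logarithm \cite{AB1,BD}. In Theorem \ref{cftheorem} each partial quotient comes with its own cone angle $2\pi\|Nq_k\alpha\|$. Cone volumes were first found in this context by Murakami \cite{M1,M2}, at $\alpha=r/N$ with a fixed $r$ close to $1$; see \cite{M3} for fixed complex $r$ near other integers. We have to treat the full range of angles, near rationals whose denominators grow like a power of $N$.

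The function $v$ enters through an elementary maximization problem. Let
\[ f(\theta,y)=2\cos2\pi\theta-2\cos2\pi y=4\sin\pi(y+\theta)\sin\pi(y-\theta), \]
and for $\im y\ge0$ let
\[ \Lambda(y)=\int_0^y\log(1-e(z))\dd z=\frac{i}{2\pi}\sum_{r=1}^\infty\frac{e(ry)-1}{r^2}. \]
The function $\Lambda$ is bounded, $1$-periodic and $\frac12$-H\"older. For real $\theta$ and $y$, set
\[ \psi_\theta(y)=\int_0^y\log|f(\theta,x)|\dd x=\re\big(\Lambda(\theta+y)-\Lambda(\theta-y)\big). \]
This is odd and $1$-periodic in $y$, so $\psi_\theta(1/2)=0$.

\begin{lem}\label{psilemma}
For $\|\theta\|\le1/3$, let $y(\theta)\in[1/2,5/6]$ solve $f(\theta,y)=1$. Then $\psi_\theta(y(\theta))=v(\theta)$. Moreover:
\begin{enumerate}
\item[(i)] If $\|\theta\|<1/4$, then $\psi_\theta$ attains its maximum on $[0,1]$ only at $y(\theta)$.
\item[(ii)] If $\|\theta\|>1/4$, then $\psi_\theta(3/4)<0$, and the maximum of $\psi_\theta$ on $[1/2,3/4]$ is $v(\theta)$. It is attained only at $y(\theta)$ if $\|\theta\|<1/3$, and only at $1/2$ otherwise.
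\end{enumerate}
\end{lem}

\begin{proof}
We may assume $0\le\theta\le1/2$. For $0<\theta<1/3$, the derivative of $\psi_\theta(y(\theta))$ is $\log b$, where $b=\sin\pi(y+\theta)/\sin\pi(y-\theta)\in(0,1)$ with $y=y(\theta)$. The equation $f=1$ gives $(b+1/b)/2=1+\cos2\pi\theta-\cos4\pi\theta$. Since $y(1/3)=1/2$, the first claim follows from \eqref{volume}.

The local maxima of $\psi_\theta$ modulo $1$ are $y(\theta)$, if $\theta<1/3$, and the solution $y'\in(0,\theta)$ of $f=-1$, if $\theta>1/6$. From $f(\theta+1/2,y+1/2)=-f(\theta,y)$ we get $\psi_\theta(y')=v(1/2-\theta)$. As $v$ is strictly decreasing on $[0,1/3]$, this proves (i). If $\theta>1/4$, then
\[ \psi_\theta(3/4)=-\psi_\theta(1/4)<-\int_0^{1/4}\log(2\cos2\pi x)\dd x=0 , \]
and $y(\theta)<2/3$ whenever it is defined. This proves (ii).
\end{proof}

\section{The products $(t)_n$}\label{productsection}

From now on $N$ is large, and
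\[ L=\log N,\qquad A=L^{10},\qquad D(\alpha)=\max_{0\le n\le2N}\big|\log|(e(\alpha))_n|\big| . \]
Fractions $p/q$ are reduced and satisfy $q\le2N$. Sums over fractions and integrals over $\alpha$ are taken modulo $1$. Implied constants in this section are absolute.

\subsection{Major and minor arcs}

The major arc of $p/q$ is $\arc_{p/q}=\{p/q+\delta:|\delta|\le1/(Aq^2)\}$. By Legendre's criterion, $p/q$ is a convergent of every irrational in this arc, so an irrational lies in $O(L)$ major arcs. We will also use the standard facts that $q_k\le2N$ implies $k\ll L$, and that $\{\alpha:a_k=b\}$ has measure $O(b^{-2})$. They give
\begin{equation}\label{smallquotients}
\int_0^1\sum_{k:\ q_k\le2N,\ a_{k+1}\le A}a_{k+1}\dd\alpha\ll L\log L .
\end{equation}

\begin{lem}\label{minor}
The integral of $D$ over the complement of the major arcs is $O(L\log L)$.
\end{lem}

\begin{proof}
We telescope along the Gauss map and then pass from a convergent to $\alpha$, as in Borda's proof of the limit law for maximal Sudler products \cite{BO}. For rational $r$, let $\mathbf{J}(r)=\sum_{n\ge0}|(e(r))_n|^2$. Aistleitner and Borda \cite{AB1} proved that
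\[ \log\mathbf{J}(r)-\log\mathbf{J}(\{1/r\})=\frac{\Vol(0)}{2\pi r}+O(1+|\log r|),\qquad r\in(0,1)\cap\mathbb{Q}. \]
Hence $\log\mathbf{J}(p_k/q_k)\ll a_1+\cdots+a_k$. For $t=e(p_k/q_k)$ and $0\le n<q_k$ we have $|(t)_n(t)_{q_k-1-n}|=q_k$, so the same bound holds for $|\log|(t)_n||$. By \cite[Proposition 3]{AB2}, replacing $p_k/q_k$ by $\alpha$ changes $\log|(t)_n|$, $n<q_k$, by $O(\max_{j\le k}\log(a_j+1))$. Thus $D(\alpha)\ll a_1+\cdots+a_k$, where $k$ is the least index with $q_k>2N$. Outside the major arcs these partial quotients are at most $A$, and \eqref{smallquotients} applies.
\end{proof}

Given $\alpha=p/q+\delta\in\arc_{p/q}$, call an integer $k\ge1$ \emph{resonant} if $q\mid k$ and $k|\delta|\le1/(2q)$. Define
\[ M_{p/q}(\alpha)=\frac Nq\log\Big(1+\frac1{Nq|\delta|}\Big) \]
and
\[ R_{p/q}(\alpha)=L+\sum_{\substack{k\le N^2\\ \textrm{nonresonant}}}\frac1k\min\Big\{2N,\frac1{\|k\alpha\|}\Big\}+\sum_{j=1}^{2N}\log\Big(1+\frac1{N^2\|j\alpha\|}\Big). \]

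\begin{lem}\label{major}
\begin{enumerate}
\item[(i)] We have $\sum_{p/q}\int_{\arc_{p/q}}R_{p/q}\ll L^3/A$.
\item[(ii)] On $\arc_{p/q}$ we have $D\ll M_{p/q}+R_{p/q}$.
\item[(iii)] Let $\alpha=p/q+\delta\in\C$ with $\re\alpha\in\arc_{p/q}$, $\re\delta\ge1/(Nq)$ and $0\le\im\delta\le\re\delta$. For $0\le n\le2N$,
\[ \log|(e(\alpha))_n|=\re\frac{\Lambda(nq\delta)}{q^2\delta}+O(R_{p/q}(\re\alpha)). \]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first term of $R_{p/q}$ contributes $O(L^2/A)$. The last sum has integral $O(L/N)$ over $[0,1]$, so it contributes $O(L^2/N)$. For the middle sum, fix $k$ and $q$.

Where $k|\delta|\le1/(2q)$, a nonresonant $k$ satisfies $\|k\alpha\|\ge\|kp/q\|/2>0$. The sum of $1/\|kp/q\|$ over $p$ is $O(qL)$, so this range contributes $\ll\sum_{k,q}L/(Akq)\ll L^3/A$.

The range $k|\delta|>1/(2q)$ is empty unless $k>Aq/2$. The function
\[ \delta\mapsto\sum_{p=1}^q\min\{2N,1/\|kp/q+k\delta\|\} \]
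has period $\gcd(k,q)/(kq)$ and mean $O(qL)$. This range therefore contributes
\[ \ll\sum_{q\le2N}\ \sum_{Aq/2<k\le N^2}\Big(\frac{L}{Akq}+\frac{L\gcd(k,q)}{k^2}\Big)\ll\frac{L^3}{A}+\frac LA\sum_{q\le2N}\frac1q\sum_{d\mid q}1\ll\frac{L^3}A . \]

(ii) and (iii). Let $\im\alpha\ge0$ and $t=e(\alpha)$, and expand $\log|(t)_n|=-\re\sum_{k\ge1}k^{-1}\sum_{j=1}^nt^{jk}$. We have $|1-t^k|\gg\|k\re\alpha\|$. Partial summation gives
\[ \sum_{k>N^2}\frac{z^k}{k}\ll\log\Big(1+\frac1{N^2|1-z|}\Big),\qquad|z|\le1 . \]
Thus all terms except the resonant $k\le N^2$ contribute $O(R_{p/q}(\re\alpha))$. For real $\alpha$, the resonant terms $k=qr$ contribute $\ll\sum_r(qr)^{-1}\min\{2N,1/(rq|\delta|)\}\ll M_{p/q}(\alpha)$, which proves (ii). In (iii) they correspond to $r\le1/(2q^2\re\delta)$. For these $|rq\delta|<3/4$, hence
\[ \sum_{j=1}^ne(jrq\delta)=\frac{e(rnq\delta)-1}{2\pi irq\delta}+O(1). \]
Multiplying by $-1/(qr)$ and summing over $r$ gives $\Lambda(nq\delta)/(q^2\delta)+O(L)$.
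\end{proof}

\subsection{Arbitrary knots}

\begin{proof}[Proof of Theorem \ref{general}]
Since $\int_{\arc_{p/q}}M_{p/q}\ll L/q^2$, Lemmas \ref{minor} and \ref{major} give $\int_0^1D\ll L^2$. This bound is trivial for bounded $N\ge2$.

Now use the $R$-matrix state sum \cite{GL,KM} for a diagram of $K$ with $c(K)$ crossings, cut open at one edge. It expresses $J_{K,N}(t)$ as a sum of at most $N^{2c(K)}$ terms. Up to sign and a power of $t^{1/4}$, each term is a product over the crossings of quotients $(t)_{n_1}(t)_{n_2}/((t)_{n_3}(t)_{n_4}(t)_{n_5})$ with $0\le n_i<N$. Therefore
\begin{equation}\label{statesum}
\log^+|J_{K,N}(e(\alpha))|\le c(K)(2L+5D(\alpha)),
\end{equation}
and the upper bound follows. The lower bound holds for every nonzero Laurent polynomial with integer coefficients, and $J_{K,N}(1)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
Let $b,b'$ be the lowest and the highest coefficient of $P=J_{K,N}$. By Jensen's formula, $\sum_j|\log|\zeta_j||=2\mm(P)-\log|bb'|$. Soundararajan's form \cite{SO} of the Erd\H{o}s--Tur\'an theorem states that the number of roots in a sector differs from $\beta d$ by at most
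\[ \frac8\pi\bigg(d\int_0^1\log^+\frac{|P(e(\alpha))|}{\sqrt{|bb'|}}\dd\alpha\bigg)^{1/2}. \]
Here $|bb'|\ge1$, and $b=b'=1$ for $K=4_1$. The claims now follow from Theorems \ref{general} and \ref{main}.
\end{proof}

\subsection{Cells}

Call $p/q$ \emph{admissible} if $k\|kp/q\|\ge L^{-2}$ for all $1\le k<q$. The partial quotients of such a fraction are at most $L^2$, so their sum is $O(L^3)$. The enlarged arcs
\[ \arc^*_{p/q}=\{\alpha:|\alpha-p/q|\le1/(3L^2q^2)\} \]
of admissible fractions are pairwise disjoint. Indeed, if those of $p/q\ne p'/q'$ meet and $q\le q'$, then $q<q'$ and $q\|qp'/q'\|\le2/(3L^2)$.

A \emph{cell} of $p/q$ is an interval $p/q\pm[m,m+1]/(Nq)$ contained in $\arc_{p/q}$, where $m\ge1$ is an integer. To each cell we attach the number
\[ a=\frac{N}{qm}\ge A . \]
For large $m$, this is approximately the partial quotient following the convergent $p/q$. The \emph{weight} of the cell is $a$ times its length, that is, $1/(q^2m)$. It is comparable to the integral of $M_{p/q}$ over the cell.

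A cell is \emph{regular} if $p/q$ is admissible, $m\ge L^3$, and the mean of $R_{p/q}$ over the cell is at most $a/L$. For $i=1,2,3$, a cell has \emph{level} $i$ if every $m'$ with $|m'-m|\le iL^2$ gives a regular cell, with the same fraction and the same sign. Let $\Omega_i$ be the union of the cells of level $i$, so that $\Omega_3\subset\Omega_2\subset\Omega_1$. These cells have disjoint interiors.

\begin{lem}\label{cells}
Let $i\in\{1,2,3\}$, and let $\arc'_{p/q}$ be $\arc_{p/q}$ with the level $i$ cells of $p/q$ removed. Then
\[ \sum_{p/q}\int_{\arc'_{p/q}}M_{p/q}\ll L\log L\qquad\textrm{and}\qquad\int_{[0,1]\setminus\Omega_i}D\ll L\log L . \]
The total weight of the cells of level $i$ is $\frac6{\pi^2}L^2+O(L\log L)$.
\end{lem}

\begin{proof}
For a given $q$, at most $\sum_{k<q}2q/(kL^2)\ll q/L$ fractions are not admissible. Together, all such fractions contribute $O(L)$ to the first sum. The ranges $Nq|\delta|\le2L^3$ and $|\delta|\ge1/(2Aq^2)$ contribute $O(q^{-2}\log L)$ for each fraction, hence $O(L\log L)$ in total.

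What remains is covered by cells with $m\ge L^3$ whose index is within $3L^2$ of that of a cell violating the condition on $R_{p/q}$. By Lemma \ref{major} (i), the violating cells have total weight $O(L^4/A)$, so these neighbors have total weight $O(L^6/A)$. This proves the first estimate. The second one then follows from Lemmas \ref{minor} and \ref{major}. Finally, with Euler's function $\varphi$, the total weight of all cells is
\[ 2\sum_{q\le N/A}\frac{\varphi(q)}{q^2}\Big(\log\frac N{Aq}+O(1)\Big)=\frac6{\pi^2}L^2+O(L\log L). \qedhere \]
\end{proof}

\section{The limit on a single cell}\label{localsection}

This section is devoted to the following local form of Theorem \ref{cftheorem}.

\begin{prop}\label{local}
As $N\to\infty$, the mean of $\big|\log|F(\alpha)|-av(Nq\alpha)\big|$ over a cell of level $1$ is $o(a)$, uniformly in the cell.
\end{prop}

It is enough to consider an arbitrary sequence of such cells with $N\to\infty$. All limits in this section are taken along this sequence. By symmetry we may assume that the cells lie to the right of $p/q$. For $\theta$ in a bounded subset of $\C$, put
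\[ \delta=\frac{m+\theta}{Nq},\qquad\alpha=\frac pq+\delta,\qquad h=q^2\delta,\qquad y_n=nq\delta,\qquad u(\theta)=\frac{\log|F(\alpha)|}{a}. \]
Then $ah\to1$ and $qN\alpha\equiv\theta\pmod1$. For real $\theta$, let $\rho(\theta)=R_{p/q}(\alpha)/a$. We know that $m\to\infty$, that $L^4=o(a)$, and that $\rho\to0$ in $L^1_{\mathrm{loc}}(\R)$. These properties persist if $m$ is shifted by a fixed integer. Our goal is to show that $u\to v$ in $L^1([0,1])$. The letter $c$ denotes positive constants which do not vary along the sequence.

We first record the size of the terms in \eqref{Fdef}. For $0\le n<N$, let $\lambda=(N-n)/(qa)$. Lemma \ref{major} (iii) gives, uniformly in $n$ and with absolute implied constants,
\begin{align}
a^{-1}\log|C_n|&=\psi_\theta(y_n)+o(1)+O(\rho(\theta))&&\textrm{if }\theta\in\R,\label{T1}\\
a^{-1}\log|C_n|&\le-2\pi\lambda\im\theta+O(1+\rho(\re\theta))&&\textrm{if }\im\theta\ge0.\label{T2}
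\end{align}
The error term in that lemma is harmonic in $\im\theta>0$. By the mean value property on discs, it is $o(a)$ on compact subsets of this half-plane. On such sets we may therefore omit $\rho$ from \eqref{T2}, and for bounded $\lambda$ we have $y_n=m+\theta-\lambda+o(1)$ and
\begin{equation}\label{T3}
a^{-1}\log|C_n|=\re\Psi(\theta,\lambda)+o(1),\qquad\Psi(\theta,\lambda)=2\pi i\theta\lambda+\Lambda(2\theta-\lambda)-\Lambda(\lambda).
\end{equation}
Note that $\re\Psi(\theta,\lambda)=\psi_\theta(\theta-\lambda)$ for real $\theta$, and that
\begin{equation}\label{damping}
\re\Psi(\theta,\lambda+1)=\re\Psi(\theta,\lambda)-2\pi\im\theta .
\end{equation}
For real $\theta$ the sum \eqref{Fdef} thus consists of about $m$ periods of the same exponential size, which might cancel each other. Moving $\theta$ into the upper half-plane will make the last period dominant.

\subsection{Interpolation}

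\begin{lem}\label{blocklemma}
Assume that $\im(qw)$ is bounded and that $qw$ is bounded away from $\Z$. Then, uniformly for $0\le r\le q$,
\[ \log\prod_{j=1}^r|1-e(w+j\alpha)|=O(L^4)\quad\textrm{and}\quad\prod_{j=1}^q(1-e(w+j\alpha))=(1-e(qw))(1+o(1)). \]
\end{lem}

\begin{proof}
Arranged in increasing order, the numbers $|1-e(w+jp/q)|$, $1\le j\le q$, are comparable to $1/q,2/q,\ldots,q/q$. Since $|j\delta|\le|h|/q$, replacing $\alpha$ by $p/q$ changes either product by a factor $1+O(|h|L)=1+o(1)$. After this replacement the second formula is an identity.

The step function $x\mapsto\log|1-e(w+\lfloor qx\rfloor/q)|$ on $\R/\Z$ has variation $O(L)$ and mean $O(1/q)$. The Ostrowski expansion of $r$ with respect to $p/q$ splits $\{1,\ldots,r\}$ into $O(L^3)$ intervals whose lengths are convergent denominators. By the Denjoy--Koksma inequality, each of them contributes $O(L)$ to the logarithm.
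\end{proof}

Let $B_r(y)=\prod_{j=1}^r\phi(y/q+j\alpha)$. We have
\[ \phi(w)=-e(-w)(1-e(w+N\alpha))(1-e(w-N\alpha)) \]
and $\prod_{j=1}^q(-e(-w-jp/q))=-e(-qw)$. Lemma \ref{blocklemma} thus shows that
\begin{equation}\label{blocks}
B_q(y)=f(\theta,y)+o(1)\qquad\textrm{and}\qquad\log|B_r(y)|=o(a)\quad(0\le r\le q)
\end{equation}
uniformly on compact sets on which $f\ne0$. By the maximum principle, the first relation and the upper bound in the second hold on all compact sets.

For a set $Q\subset\C$ of horizontal width less than $1$, let
\[ Q^\sharp=\{w=(y+j)/q:\ y\in Q,\ j\in\Z/q\Z\}\subset\C/\Z . \]
This is a union of $q$ copies of $Q$, and we use $y$ as the coordinate on each. In particular, $\int_{\gamma^\sharp}\cdots\dd y$ is a sum of $q$ integrals over $\gamma$. Translation by $\alpha$ acts as $(y,j)\mapsto(y+q\delta,j+p)$.

Let $\Delta$ be a disc and $Q$ a rectangle with horizontal and vertical sides. A \emph{solution} is a sequence of holomorphic functions $g(w)=g(\theta,w)$ on $\Delta\times Q^\sharp$ such that
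\[ g(w+\alpha)=\phi(w+\alpha)g(w)\qquad\textrm{whenever }w,w+\alpha\in Q^\sharp . \]
It has \emph{potential} $\Phi$ if $\Phi(\theta,y)$ is a fixed holomorphic function with $e^{\partial_y\Phi}=f$, and $\log|g|=a\re\Phi+o(a)$ uniformly. The next lemma plays the role which the quantum dilogarithm has in \cite{AH,KA}.

\begin{lem}\label{interpolation}
Let $\Phi$ be holomorphic near the closure of $\Delta\times Q$, with $e^{\partial_y\Phi}=f$. Then there is a solution $g$ with potential $\Phi$. It extends to any rectangle of width less than $1$ obtained by prolonging $Q$ to the right. At the points with coordinate $y+x$, where $y\in Q$ and $x\ge0$, we have uniformly
\begin{equation}\label{extension}
a^{-1}\log|g|\le\re\Phi(\theta,y)+\int_0^x\log|f(\theta,y+s)|\dd s+o(1),
\end{equation}
with equality if the segment $[y,y+x]$ stays away from the zeros of $f$.
\end{lem}

\begin{proof}
On a slightly larger rectangle, \eqref{blocks} provides a branch $\beta$ of $\log B_q$ with $\beta\to\partial_y\Phi$. Let $z_-$ and $z_+$ be the midpoints of its bottom and top sides. For $y$ near $\overline Q$, define
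\[ b(y)=\frac1{2ih}\int\beta(z)\cot\frac{\pi(z-y)}h\dd z , \]
the path being the broken line from $z_-$ through $y-h/2$ to $z_+$. Locally the path can be kept fixed, so $b$ is holomorphic in $(\theta,y)$. The only pole between the paths for $y$ and $y+h$ is $z=y$, hence $b(y+h)-b(y)=\beta(y)$. On the lower and the upper segment the cotangent equals $i$ and $-i$ respectively, up to $O(e^{-c|z-y|/|h|})$. Therefore
\[ b(y)=\frac1{2h}\Big(\int_{z_-}^y\beta+\int_{z_+}^y\beta\Big)+O(1)=a\Big(\Phi(\theta,y)-\frac{\Phi(\theta,z_-)+\Phi(\theta,z_+)}2\Big)+o(a). \]
Multiplying $e^b$ by a function of $\theta$, we obtain $G$ with $G(y+h)=B_q(y)G(y)$ and $\log|G|=a\re\Phi+o(a)$. Now put $g(y/q+r\alpha)=G(y)B_r(y)$ for $0\le r<q$. By \eqref{blocks}, this is a solution with potential $\Phi$.

As $B_q$ is entire and $\arg h\to0$, the functional equation continues $G$ to the right. In doing so, it adds to $a^{-1}\log|G|$ a Riemann sum of $\log|B_q|$. Away from the zeros of $f$ this sum converges to the integral in \eqref{extension}. In general, use $|B_q|\le|f|+\varepsilon$ and let $\varepsilon\to0$.
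\end{proof}

\subsection{The nonvanishing lemma}

A \emph{saddle} is a pair $(\theta_0,y_0)$ with $f(\theta_0,y_0)=1$, where $|\im\theta_0|<1/10$, $\theta_0\notin\pm1/3+\Z$, and $y_0$ is taken modulo $1$. The equation $f=1$ has a double root in $y$ only if $\cos2\pi\theta\in\{-1/2,3/2\}$, and the second value does not occur in this strip. The two roots are interchanged along a loop around $\theta=1/3$. The saddles thus form a connected surface, on which $\partial_yf\ne0$.

Let $g$ be a solution near a saddle, whose potential satisfies $\partial_y\Phi(\theta_0,y_0)=0$. For $\theta$ near $\theta_0$, let $y_*(\theta)$ be the critical point of $\Phi(\theta,\cdot)$ near $y_0$, and let $\Phi_*(\theta)$ be the critical value. Let $\gamma$ be a short segment centered at $y_0$ along which $\re\Phi(\theta_0,y)\le\re\Phi_*(\theta_0)-c|y-y_0|^2$. We call
\[ I(\theta)=\int_{\gamma^\sharp}g\dd y \]
a \emph{saddle integral}. It is a sum of $q$ integrals with unknown phases. The key point is that these cannot cancel to an exponential extent.

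\begin{lem}\label{nonvanishing}
For any saddle integral, $a^{-1}\log|I|\to\re\Phi_*$ in $L^1$ on a complex neighborhood of $\theta_0$.
\end{lem}

\noindent We first treat one special saddle, at which complex conjugation can be exploited.

\begin{lem}\label{basepoint}
Let $\theta_0=1/2$ and $y_0=1/2+is$, where $s>0$ and $\cosh2\pi s=3/2$. Then $\log|I(\theta_0)|\ge a\re\Phi_*(\theta_0)-o(a)$.
\end{lem}

\begin{proof}
Fix $\theta=1/2$, so that $t=e(\alpha)$ and $X=t^N$ have modulus $1$. We may normalize $\Phi_*(\theta)=0$. We may also shorten $\gamma$, as this changes $I$ by $O(e^{-ca})$; in particular, we assume $\im y>0$ on $\gamma$. Let $E=o(a)$ be a bound for $|\log|g|-a\re\Phi|$ with $E\ge L^4$, and let $H=\lceil\sqrt{aE}\rceil$. Then $E=o(H)$ and $H=o(a)$. For $|k|\le k_0:=2Hq$, consider
\[ \mu_k=\int_{\gamma^\sharp}g(w)e(k(w+\alpha))\dd y . \]
Here $\mu_0=I$. The exponential factor is $e^{O(H)}$, and its modulus is at most $1$ if $k\ge0$. Hence
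\begin{equation}\label{positivemoments}
|\mu_k|\le e^{o(H)}\qquad(0\le k\le k_0).
\end{equation}

We show that some $\mu_k$ with negative index is much larger. Let
\[ T(w)=\frac1q\sum_{k=q}^{2q-1}e(-k(w-y_0/q)). \]
The absolute values of the coefficients of $T$ add up to at most $e^{-2\pi s}$. We have $T=1+O(|y-y_0|)$ on the copy $j=0$, and $T=O(|y-y_0|)$ on all other copies. If $\gamma$ is short enough, the other copies contribute at most $2^{-H}e^{o(H)}$ to $\int_{\gamma^\sharp}gT^H\dd y$.

On the copy $j=0$, the Borel--Carath\'eodory inequality lets us write $gT^H$ as a unimodular constant times $e^{a\Phi_N}$, where $\Phi_N=\Phi+O(H/a)$ on a fixed disc around $y_0$. The critical point $y'$ of $\Phi_N$ is $y_0+O(H/a)$, and
\[ a\re\Phi_N(y')=a\re\Phi_N(y_0)+O(H^2/a)=O(E). \]
By the saddle point method, the integral over this copy has modulus $\asymp a^{-1/2}e^{O(E)}=e^{o(H)}$. Expanding $T^H$, we conclude that
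\begin{equation}\label{negativemoments}
\max_{0\le k\le k_0}|\mu_{-k}|\ge e^{2\pi sH-o(H)} .
\end{equation}

Next, multiply $g(w+\alpha)=\phi(w+\alpha)g(w)$ by $e(k(w+\alpha))$ and integrate. Translation by $\alpha$ takes $\gamma^\sharp$ to $(\gamma+q\delta)^\sharp$, and $g$ is exponentially small near the endpoints. Thus
\begin{equation}\label{recurrence}
\mu_{k+1}+\mu_{k-1}=(X+X^{-1}-t^{-k})\mu_k+O(e^{-ca})\qquad(|k|<k_0).
\end{equation}
The sequence $\overline{\mu_{-k}}$ satisfies the same relation, and so does $d_k=\mu_k-\xi\overline{\mu_{-k}}$ for any $|\xi|=1$. Choose $\xi$ such that $|d_1|=||\mu_1|-|\mu_{-1}||\le|\mu_1+\mu_{-1}|$. With $\epsilon=|I|+e^{-ca}$, the case $k=0$ of \eqref{recurrence} shows that $d_0,d_1\ll\epsilon$. The polynomial $d(z)=\sum_{k=0}^{k_0}d_kz^k$ therefore satisfies
\[ (1-Xz)(1-z/X)d(z)+zd(z/t)\equiv b(z)\pmod{z^{k_0+1}}, \]
where $b$ has degree at most $k_0$ and coefficients $O(\epsilon)$. Iterating this congruence gives
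\[ d(z)\equiv\sum_{n=0}^{k_0}\frac{(-z)^nt^{-n(n-1)/2}\,b(zt^{-n})}{\prod_{j=0}^n(1-Xzt^{-j})(1-zt^{-j}/X)}\pmod{z^{k_0+1}}. \]
The right-hand side is holomorphic in $|z|<1$. On the circle $|z|=e^{-1/q}$, split each denominator into $O(H)$ blocks of length $q$ and one shorter block. By Lemma \ref{blocklemma}, its modulus is $e^{O(H+L^4)}$. Cauchy's estimate now gives $|d_k|\le e^{O(H)}\epsilon$ for $0\le k\le k_0$. On the other hand, \eqref{positivemoments} and \eqref{negativemoments} show that $|d_k|\ge1$ for some such $k$. Hence $\epsilon\ge e^{-O(H)}$, and so $|I|\ge e^{-o(a)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonvanishing}]
For $\theta$ in a small disc $\Delta$ around $\theta_0$, we may translate $\gamma$ so that it is centered at $y_*(\theta)$, at the cost of an error $O(e^{a(\re\Phi_*-c)})$. The subharmonic functions $s_N=a^{-1}\log|I|-\re\Phi_*$ are therefore at most $o(1)$ on $\Delta$.

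We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{HO}. A sequence which is bounded above has a subsequence which either tends to $-\infty$ locally uniformly, or converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $s_\infty$. In the latter case the upper limit of its suprema over a compact set is at most the supremum of $s_\infty$ there. In our situation $s_\infty\le0$, so $s_\infty$ is either identically zero or everywhere negative. Thus every subsequence has a further subsequence along which one of the following holds:
\begin{enumerate}
\item[(a)] $s_N\to0$ in $L^1_{\mathrm{loc}}(\Delta)$;
\item[(b)] on each compact subset of $\Delta$, eventually $s_N\le-c$.
\end{enumerate}

We claim that if two saddle integrals $I,\tilde I$ are defined on overlapping pieces of the surface of saddles, then (b) for $I$ excludes (a) for $\tilde I$. Work near a common saddle. Up to sign and an exponentially smaller error, both integrals can be taken over the same arbitrarily short segment. The difference $\re(\tilde\Phi-\Phi)$ is a function $\nu(\theta)$ of $\theta$ alone. The quotient $\sigma=\tilde g/g$ has modulus $e^{a\nu+o(a)}$, and is invariant under translation by $\alpha$.

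On the copy $j=0$, the function $\sigma$ is therefore $h$-periodic in $y$, and has a Laurent expansion in $e(y/h)$ on a strip of fixed width. Cauchy's estimates show that $\sigma=\sigma_0(\theta)(1+O(e^{-ca}))$ near the saddle, where $\sigma_0$ is the constant term. By invariance, this holds on all copies with the same $\sigma_0$. Consequently
\[ \tilde I=\pm\sigma_0I+O(e^{a(\re\tilde\Phi_*-c)}),\qquad|\sigma_0|=e^{a\nu+o(a)}, \]
and the claim follows.

Suppose now that (b) holds along a subsequence. Join the given saddle to the one in Lemma \ref{basepoint} by a path. By Lemma \ref{interpolation} there is a saddle integral near each point of the path, and finitely many of the corresponding pieces cover it. Pass to a subsequence along which (a) or (b) holds on each piece. By the claim, (b) holds on all of them, contradicting Lemma \ref{basepoint}.
\end{proof}

\subsection{The dominant saddle}

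\begin{lem}\label{dominant}
Let $\theta_0\in\R$ with $\|\theta_0\|\notin\{1/4,1/3,1/2\}$.
\begin{enumerate}
\item[(i)] We have $u(\theta_0)\le v(\theta_0)+o(1)+O(\rho(\theta_0))$.
\item[(ii)] There are a disc $\Delta$ centered at $\theta_0$ and a holomorphic function $W$ on $\Delta$, with $\re W=v$ on $\Delta\cap\R$ and $\im W'=O(1)$, such that $u\to\re W$ in measure on $\Delta^+=\Delta\cap\{\im\theta>0\}$.
\end{enumerate}
Both implied constants are absolute.
\end{lem}

\begin{proof}
Shifting $m$, we may assume that $-1/4<\theta_0<3/4$. We shrink $\Delta$ whenever necessary. Estimates on $\Delta^+$ are meant to hold uniformly on compact subsets.

\emph{Step 1: a summation formula.} Let $g$ be a solution, let $k\in\Z$, and let $\bar pp\equiv1\pmod q$. The function
\[ \kappa\Big(\frac{y+j}q\Big)=e\Big(\frac{y+k}h-\frac{\bar p(j-k)}q\Big) \]
is invariant under translation by $\alpha$. It equals $1$ exactly at the points $w=n\alpha$ with coordinate $y=y_n-k$, $n\in\Z$. For a positively oriented convex polygon $\Gamma$, the residue theorem gives
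\begin{equation}\label{residue}
\sum_{n:\ y_n-k\textrm{ inside }\Gamma}g(n\alpha)=\frac1h\int_{\Gamma^\sharp}\frac{g}{\kappa-1}\dd y .
\end{equation}
If $\theta$ is real, or if $m-k$ is bounded, then
\begin{equation}\label{kappa}
\log|\kappa|=-2\pi a\im(y-\theta)+o(a);
\end{equation}
in the second case we use that $(m+\theta)/h=N/q$ is real. Where $\Gamma$ crosses the line of poles, we indent it by $O(q|\delta|)$ so that it passes midway between two of the points $y_n-k$. Then $|\kappa-1|\gg\max\{1,|\kappa|\}/q$ on $\Gamma^\sharp$.

In our applications the indices in \eqref{residue} are nonnegative, and $g(n\alpha)\ne0$ for the first one. By \eqref{Crec}, we then have $C_n=b_kg(n\alpha)$ for all of them, with a factor $b_k$ independent of $n$. This includes any indices $n\ge N$.

\emph{Step 2: the blocks which cancel.} Assume that $1/4<\theta_0<3/4$. Then $f$ does not vanish near the rectangle $-1/4\le\re y\le0$, $|\im y|\le1$. There we take $\Phi(\theta,y)=\int_0^y\log f(\theta,z)\dd z$ with $\im\log f(\theta_0,0)=\pi$. Let $g$ be the solution from Lemma \ref{interpolation}, extended to $\re y<3/5$. By \eqref{extension} and \eqref{kappa}, the integrand in \eqref{residue} is at most $e^{a\Theta(\theta,y)+o(a)}$. Here $\Theta$ is the main term on the right of \eqref{extension} minus $2\pi\max\{0,\im(\theta-y)\}$, which is a continuous function.

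For real $\theta$ we have $\Theta(\theta,\bar y)=\Theta(\theta,y)$, and $\Theta=\psi_\theta$ on the real axis. In the upper half-plane $\Theta$ is the real part of the continuation of $\Phi$, whose derivative is
\begin{equation}\label{logf}
\log f=2\pi i(1/2-y)+\log(1-e(y+\theta))+\log(1-e(y-\theta)).
\end{equation}
We read off three facts.
\begin{itemize}
\item On $\re y=1/2$ the expression \eqref{logf} is real, so $\Theta=\psi_\theta(1/2)=0$ on this line.
\item On $\im y=1$ we have $|f|>1$, so $\Theta<0$ on this line to the left of $1/2+i$.
\item For $\re y\le0$ the imaginary part of \eqref{logf} is positive, so $\Theta$ decreases upwards. Hence $\Theta\le0$ on $\re y=0$, and by Lemma \ref{psilemma} (ii), $\Theta<0$ on $\re y=-1/4$.
\end{itemize}

Let $\Gamma$ be the boundary of the rectangle $-1/4\le\re y\le1/2$, $|\im y|\le1$. For $0\le k\le m$, we call the sum of the $C_n$ with $y_n-k$ inside $\Gamma$ the $k$th \emph{block}. For $k=0$, which is only needed for real $\theta$, we move the left side to $\re y=-q\delta/2$.

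For real $\theta$, apply \eqref{T1} to an index with $y_n-k=o(1)$. This gives $a^{-1}\log|b_k|=o(1)+O(\rho(\theta))$ uniformly in $k$. Since $\Theta\le0$ on $\Gamma$, every block is at most $\exp(o(a)+O(a\rho(\theta)))$. The terms outside the blocks have $y_n$ within $o(1)$ of $[1/2,3/4]+\Z$, and are bounded by \eqref{T1} and Lemma \ref{psilemma} (ii). As $\log N=o(a)$, this proves (i) for $1/4<\theta_0<3/4$. For $|\theta_0|<1/4$, claim (i) follows directly from \eqref{T1} and Lemma \ref{psilemma} (i).

For $\theta\in\Delta^+$ and a fixed $l\ge0$, apply \eqref{T3} with $\lambda=\theta_0+l+o(1)$ instead. By \eqref{damping},
\begin{equation}\label{anchor}
a^{-1}\log|b_{m-l}|=\re\chi(\theta)-2\pi l\im\theta+o(1),\qquad\chi(\theta)=\Psi(\theta,\theta_0)-\Phi(\theta,\theta-\theta_0).
\end{equation}
The function $\chi$ extends holomorphically to $\Delta$, and $\re\chi=0$ on $\Delta\cap\R$.

In the remaining steps we prove (ii). On a given compact subset of $\Delta^+$, the terms with $\lambda$ larger than a suitable constant add up to $O(e^{-a})$, by \eqref{T2}. We thus only need to consider bounded $\lambda$.

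\emph{Step 3: the case $\|\theta_0\|>1/3$.} The saddles are $y_\pm=1/2\pm is$, where $\cosh2\pi s=1/2-\cos2\pi\theta_0$ and $0<s<1$. Replace the right side of $\Gamma$ by the broken line
\[ y=1/2+\varepsilon(s-|\tau|)+i\tau,\qquad|\tau|\le1 , \]
and adjust the blocks accordingly. The real function $\log f(\theta_0,1/2+i\tau)$ is increasing for $\tau\ge0$, with a simple zero at $s$. For a small fixed $\varepsilon>0$, on the broken line we therefore have
\[ \Theta(\theta_0,y)=\varepsilon(s-|\tau|)\log f(\theta_0,1/2+i|\tau|)+O(\varepsilon^2(s-|\tau|)^2)\le-c(s-|\tau|)^2 . \]
Thus $\Theta(\theta_0,\cdot)<0$ on the new contour, except at $y_\pm$.

Near $y_+$ the integrand in \eqref{residue} is $-g(1+O(e^{-ca}))$, and near $y_-$ it is $(g/\kappa)(1+O(e^{-ca}))$. Both $g$ and $g/\kappa$ are solutions. The potential of $g$ near $y_+$ is the continuation of $\Phi$ above the zeros of $f$. The potential of $g/\kappa$ near $y_-$ is the continuation of $\Phi-2\pi i(y-\theta)$ below them. These potentials have critical points at $y_+$ and $y_-$ respectively. Let $I_\pm$ be the corresponding saddle integrals, and let $W_\pm$ be $\chi$ plus the corresponding critical value. The $k$th block equals
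\[ b_kh^{-1}(I_--I_++O(e^{-ca})). \]

For real $\theta$ the critical points stay on $\re y=1/2$, so $\re W_\pm=0=v$ on $\Delta\cap\R$. Further,
\[ W_+'(\theta_0)=\chi'(\theta_0)+\int_0^{y_+}\frac{\partial_\theta f}f\dd y,\qquad W_-'(\theta_0)=\chi'(\theta_0)+\int_0^{y_-}\frac{\partial_\theta f}f\dd y+2\pi i, \]
where
\[ \chi'(\theta_0)=2\pi i\theta_0+2\log(1-e(\theta_0))-\log f(\theta_0,0),\qquad\frac{\partial_\theta f}f=\partial_y\log\frac{\sin\pi(y+\theta)}{\sin\pi(y-\theta)} . \]
The argument of the last quotient varies by at most $2\pi$ in either half-plane, so $\im W_\pm'(\theta_0)$ is bounded by an absolute constant. The same formulas give
\[ \exp(W_+'(\theta_0)-W_-'(\theta_0))=\Big(\frac{\cos\pi(\theta_0+is)}{\cos\pi(\theta_0-is)}\Big)^2\ne1, \]
because $\cos\pi(\theta_0+is)$ is neither real nor purely imaginary. Hence $W_+'(\theta_0)-W_-'(\theta_0)$ is a nonzero imaginary number, and one of $\re W_\pm$ is strictly larger than the other throughout $\Delta^+$. Let $W$ be the corresponding function.

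By \eqref{anchor} and Lemma \ref{nonvanishing}, the contribution $F_0$ of this saddle to the $m$th block satisfies $a^{-1}\log|F_0|\to\re W$ in measure. The other saddle contributes $O(e^{a(\re W-c)})$, and by \eqref{anchor} so do the earlier blocks. The terms outside the blocks obey the same bound by \eqref{T3} and \eqref{damping}, since $\psi_{\theta_0}<0$ on $[1/2+\varepsilon s,3/4]$. This proves (ii) in the present case.

\emph{Step 4: the case $\|\theta_0\|<1/3$.} Let $y_0=y(\theta_0)$ be as in Lemma \ref{psilemma}. Now let $g$ be a solution near $y_0$ with potential $\Phi(\theta,y)=\int_{y_0}^y\log f(\theta,z)\dd z$, using the principal branch. Take for $\Gamma$ a small square centered at $y_0$, and call the corresponding sums of terms $C_n$ \emph{windows}.

On the upper half of $\Gamma$, write $1/(\kappa-1)=-1+\kappa/(\kappa-1)$, and move the integral of $-g$ to the real axis. This produces a saddle integral $I$. Since $\partial_y^2\Phi(\theta_0,y_0)<0$, we have $\re\Phi(\theta_0,y)-2\pi|\im y|<0$ on $\Gamma$. By \eqref{kappa} and continuity, the remaining integrals are $O(e^{-ca})$ for $\theta\in\Delta$. A window thus equals $b_kh^{-1}(I+O(e^{-ca}))$.

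As $f(\theta_0,y_0)\ne0$, the numbers $\theta_0\pm y_0$ are not integers. The last window with $n<N$ is located at $\lambda_0=\{\theta_0-y_0\}\in(0,1)$. Determine its factor $b_k$ from \eqref{T3} with $\lambda=\lambda_0+o(1)$, and apply Lemma \ref{nonvanishing}. We find that this window $F_0$ satisfies $a^{-1}\log|F_0|\to\re W$ in measure, where
\[ W(\theta)=\Psi(\theta,\lambda_0)-\Phi(\theta,y_0+\theta-\theta_0)+\Phi_*(\theta). \]
This function extends holomorphically to $\Delta$. For real $\theta$ we have $\re W(\theta)=\psi_\theta(y(\theta))=v(\theta)$. Moreover, $W'(\theta_0)=2\pi i\lambda_0+2\log(1-e(\theta_0+y_0))$ has bounded imaginary part.

The earlier windows are $O(e^{a(\re W-c)})$ by \eqref{damping}. If $\|\theta_0\|>1/4$, then so are the blocks of Step 2: at $\theta=\theta_0$ we have $\re\chi+\Theta\le0<v(\theta_0)$ on their contour, and we use continuity. All remaining terms obey the same bound by \eqref{T3}, \eqref{damping} and the uniqueness of the maximum in Lemma \ref{psilemma}. This completes the proof of (ii).
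\end{proof}

\subsection{Return to the real axis}

\begin{proof}[Proof of Proposition \ref{local}]
By \eqref{T2}, we have $u(\theta)\le C_0(1+\rho(\re\theta))$ for $\im\theta\ge0$, with an absolute constant $C_0$. Together with Lemma \ref{dominant} (i) and dominated convergence, this gives $(u-v)^+\to0$ in $L^1_{\mathrm{loc}}(\R)$. It remains to estimate $(v-u)^+$.

Let $\omega_\theta$ be the harmonic measure of the half-disc $|\theta|<4$, $\im\theta>0$. Let $Z$ be the bounded harmonic function with boundary values $v$ on the diameter and $C_0$ on the arc. For $\theta$ in a compact subset of the half-disc, the projection of $\omega_\theta$ to the real axis has bounded density. Since $u$ is subharmonic and $\rho\to0$ in $L^1_{\mathrm{loc}}$, on such a set
\begin{equation}\label{poisson}
u(\theta)\le Z(\theta)-\int_{[0,1]}(v-u)^+\dd\omega_\theta+o(1).
\end{equation}
As $v'$ is H\"older continuous, $Z(x+i\eta)=v(x)+O(\eta)$ uniformly for $x,\eta\in[0,1]$.

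Let $\mathcal I\subset[0,1]$ be an interval of length $d$. Apply Lemma \ref{dominant} (ii) at an interior point of $\mathcal I$, and fix a closed disc in $\Delta^+$ on which $\re\theta\in\mathcal I$ and $\im\theta<d$. Far enough along the sequence, this disc contains a point $\theta=x+i\eta$ with
\[ u(\theta)\ge\re W(\theta)-\eta\ge v(x)-O(\eta). \]
The density of $\omega_\theta$ on $\mathcal I$ is $\gg\eta/d^2$. Therefore \eqref{poisson} yields
\[ \limsup\int_{\mathcal I}(v-u)^+\ll d^2 \]
with an absolute implied constant. Divide $[0,1]$ into $1/d$ such intervals, and let $d\to0$.
\end{proof}

\section{Proof of the asymptotic formulas}\label{finalsection}

Let $U=\log|F|$, and define $V(\alpha)=av(Nq\alpha)$ on each cell of level $1$. Lemma \ref{cells} and Proposition \ref{local} give
\begin{equation}\label{oncells}
\int_{\Omega_1}|U-V|=o(L^2)\qquad\textrm{and}\qquad\int_{\Omega_i}V=(\mathfrak{c}+o(1))L^2\quad(i=1,2,3).
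\end{equation}
On the real line, $U$ differs from $\log|J_{4_1,N}(e(\alpha))|$ by $\log|1-e(N\alpha)|$, which has mean zero and bounded $L^1$ norm. By \eqref{statesum}, Lemma \ref{cells} and Theorem \ref{general},
\begin{equation}\label{offcells}
\int_{[0,1]\setminus\Omega_1}U^+\ll L\log L\qquad\textrm{and}\qquad\int_0^1|U|\ll L^2 .
\end{equation}
We still have to rule out a substantial negative contribution from outside $\Omega_1$. We do so by showing that the large values on the cells force $F$ to have many zeros off the real axis.

\begin{lem}\label{lower}
We have $\int_0^1U\ge(\mathfrak{c}-o(1))L^2$.
\end{lem}

\begin{proof}
In this proof we regard the $\Omega_i$ as $1$-periodic subsets of $\R$. For $x$ in a level $2$ cell of $p/q$, let $Y(x)=L/(Nq)$ and $x^*=x+iY(x)$.

We first show that $U(x^*)$ is small. By symmetry, assume that the cell is to the right of $p/q$. For $\delta=x^*-p/q$ we have $1/(q^2\delta)=a(1+O(L^{-2}))$, because $m\ge L^3$. Also $\Lambda((N+n)q\delta)=-i\pi/12+O(e^{-2\pi L})$. With $\lambda=(N-1-n)/(qa)$, Lemma \ref{major} (iii) gives
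\[ \log|C_n|\le-2\pi aL\lambda+O\big(a\sqrt\lambda+aL^{-2}+R_{p/q}(x)\big)\le O\big(a/L+R_{p/q}(x)\big). \]
Summing over $n$ and integrating, we get
\begin{equation}\label{lifted}
\int_{\Omega_2\cap[0,1)}U(x^*)\dd x\le O(L).
\end{equation}

Recall that $F$ is a polynomial in $e(\alpha)$ with constant term $1$. Let $z$ run through the zeros of $F$ with $0\le\re z<1$ and $\im z>0$. Jensen's formula states that $\int_0^1U=2\pi\sum_z\im z$. Apply the Poisson--Jensen formula in the upper half-plane at $x^*$, integrate over $x\in\Omega_2\cap[0,1)$, and use periodicity. The result is
\begin{equation}\label{jensen}
\int_0^1\mathcal P(\xi)U(\xi)\dd\xi=\int_{\Omega_2\cap[0,1)}U(x^*)\dd x+\sum_z\mathcal G(z),
\end{equation}
where
\[ \mathcal P(\xi)=\int_{\Omega_2}\frac{Y(x)}{\pi|x^*-\xi|^2}\dd x,\qquad\mathcal G(z)=\int_{\Omega_2}\log\Big|\frac{x^*-\bar z}{x^*-z}\Big|\dd x . \]
With $\xi=\re z$, the two integrands are nonnegative, and at most $Y(x)/(x-\xi)^2$ and $2Y(x)\im z/(x-\xi)^2$ respectively.

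Consider first the fractions $p/q$ which have level $2$ cells and satisfy $\xi\notin\arc^*_{p/q}$. For these $Y\le1/(Aq^2)$, and the radius $r$ of $\arc^*_{p/q}$ lies in $[N^{-3},1]$. The integral of $Y(x)/(x-\xi)^2$ over the level $2$ cells of such a fraction is
\[ \ll\frac{L^4}{A^2}\cdot\frac{r^2}{(p/q-\xi)^2}\ll\frac{L^4}{A^2}\int_{\arc^*_{p/q}}\min\{N^3,|x-\xi|^{-1},|x-\xi|^{-2}\}\dd x . \]
The enlarged arcs are disjoint, so the sum over all these fractions is $O(L^5/A^2)=o(1)$.

At most one fraction remains, and $Y$ is constant on its cells. With $Y$ constant, the integrals of the two kernels over the whole real line are $1$ and $2\pi\min\{Y,\im z\}$. Therefore, uniformly,
\[ 0\le\mathcal P\le1+o(1)\qquad\textrm{and}\qquad\mathcal G(z)\le(1+o(1))2\pi\im z . \]
All but $O(1/L)$ of the mass of the Poisson kernel lies within $L^2/2$ cell lengths of $\xi$. By the definition of the levels, we thus have $\mathcal P\ge1-o(1)$ on $\Omega_3$, and $\mathcal P=o(1)$ outside $\Omega_1$.

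Since $V\ge0$, it follows from \eqref{oncells} and \eqref{offcells} that the left-hand side of \eqref{jensen} is at least $(\mathfrak{c}-o(1))L^2$. By \eqref{lifted} and Jensen's formula, the right-hand side is at most $O(L)+(1+o(1))\int_0^1U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{cftheorem}]
By \eqref{oncells} and \eqref{offcells}, we have $\int_0^1U^+\le(\mathfrak{c}+o(1))L^2$. Together with Lemma \ref{lower}, this proves Theorem \ref{main}. It also shows that the negative part of $U$ has integral $o(L^2)$. Extending $V$ by zero outside $\Omega_1$, we obtain $\int_0^1|U-V|=o(L^2)$.

It remains to compare $V$ with the sum in Theorem \ref{cftheorem}. If $\alpha$ lies in a level $1$ cell of $p/q$, then $p/q=p_k/q_k$ for some $k$, with $q_{k+1}\le N$ and $a_{k+1}=a(1+o(1))$. The corresponding terms of the sum thus differ from $V$ by $o(L^2)$ in $L^1$.

Of the other terms, those with $a_{k+1}\le A$ have total integral $O(L\log L)$ by \eqref{smallquotients}. If $a_{k+1}>A$ and $q_{k+1}\le N$, then $\alpha\in\arc_{p_k/q_k}$ and $N|q_k\alpha-p_k|\ge1/2$, so that $a_{k+1}\ll M_{p_k/q_k}(\alpha)$. By Lemma \ref{cells}, the remaining terms therefore have total integral $O(L\log L)$ as well.
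\end{proof}

\end{document}
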